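# Cut-Free Cyclic Hypersequent Calculi for All Simple Frame Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lahav showed how to turn any finite set of *simple* first-order frame conditions into a cut-free hypersequent calculus for basic modal logic. Rooduijn adapted the method to the master modality by means of cyclic proofs, but obtained cut-free completeness for only some of these conditions. We give cut-free cyclic calculi that are complete for all of them, and for a language that also includes PDL and the guarded continuous $\mu$-calculus. A hypersequent is a stack of sets of annotated formulas, and correctness is checked on each cycle separately. We then prove that no such result holds for the alternation-free $\mu$-calculus. On frames where any two worlds have a common successor, its satisfiability problem is $\Sigma^0_1$-complete.

**Keywords:** modal mu-calculus · hypersequents · cyclic proofs · frame conditions · undecidability

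## 1 Introduction

***Fixpoint logics on frame classes.*** Basic modal logic has several methods that produce an analytic calculus from a description of a class of frames. For modal fixpoint logics, cut-free calculi are mostly built one class at a time. The usual tool is the infinitary proof search of Niwiński and Walukiewicz [12], which yields tree-shaped countermodels. Many frame classes contain too few trees for this to work.

***Simple frame conditions.*** One of the uniform methods for basic modal logic is due to Lahav [10]. He calls a condition *simple* if it has the form $\forall s_1\dots s_n\exists u\,\theta$, where $\theta$ is a positive combination of atoms $s_iRu$ and $s_i=u$. Examples are reflexivity, directedness, linearity and bounded cardinality. Each simple condition gives a rule on hypersequents, and the resulting calculi are complete without cut.

***Cyclic hypersequent proofs.*** Rooduijn [14,15] combined Lahav's rules with cyclic proofs for modal logic with the master (reflexive-transitive closure) modality. He proved cut-free completeness for an infinite but proper subclass of the simple conditions. To our knowledge it has remained open whether Lahav's method gives cut-free cyclic calculi for all of them.

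The difficulty lies in the interaction of frame rules with eventualities. Linearity, for example, demands an edge between two worlds that have already been constructed. The target of the edge acquires new formulas, and these may destroy a path that fulfilled one of its eventualities. With cut, all formulas of a world can be decided in advance. Without cut, worlds keep changing while their eventualities are being examined.

***Annotations and priorities.*** We examine several eventualities at once, in different components of the hypersequent, and rank the components by age. Examining one eventuality may be suspended in favour of a younger one. It is resumed when the younger one has forced a formula into an older component. The ranking turns correctness of infinite branches into a parity condition that can be read off the annotations.

***Our contribution.*** We prove the following.

1. For every finite set $\mathcal S$ of simple conditions, in any number of relations and with optional transitivity, we define a cut-free cyclic calculus $\mathsf{CH}_{\mathcal S}$. It is sound and complete for the formulas that we call *$\Diamond$-driven* (Theorem 1). These include modal logic with the master modality, so the problem above has a positive answer.
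2. On directed frames, satisfiability for the alternation-free $\mu$-calculus is $\Sigma^0_1$-complete (Theorem 2 and Proposition 1). Hence no system of finite, effectively checkable proofs is sound and complete for it on this simple class.
3. For disjunction-free simple conditions on one relation, we determine exactly when the $\mu$-calculus is decidable (Corollary 2).

Our calculi differ from Rooduijn's, in particular in keeping a separate focus in every component. We do not decide whether his own calculi are complete for all simple conditions.

***Related work.*** Our frame rules are a variant of Lahav's [10]. Letting annotations carry the state of a deterministic automaton for the trace condition is a technique of Jungteerapanich [7] and Stirling [19], developed further by Dekker et al. [1]. Sets of formulas in focus are used by Marti and Venema [11]. Ranking by age comes from the determinization constructions of Safra [18] and Piterman [13].

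Filtration gives decidability and Hilbert-style completeness on many frame classes, for PDL [8] and for the continuous $\mu$-calculus [16], but it does not give cut-free proofs. Well-foundedness was used as a source of undecidability by Grädel, Otto and Rosen [5], and contractibility of loops by Gafni and Koutsoupias [4] and by Herlihy and Rajsbaum [6].

***Overview of paper.*** Section 2 fixes notation. Section 3 introduces the calculi and proves soundness and completeness. Section 4 contains the undecidability result. Three proofs are deferred to the appendix.

## 2 Preliminaries

***Syntax.*** Fix a finite set of labels $a$. Formulas are given by
$$\varphi ::= p\mid\bar p\mid\top\mid\bot\mid x\mid\varphi\vee\varphi\mid\varphi\wedge\varphi\mid\Diamond_a\varphi\mid\Box_a\varphi\mid\mu x.\varphi\mid\nu x.\varphi .$$
We consider formulas that are closed and *guarded*: each occurrence of a variable is separated from its binder by a modality. The *unfolding* of a fixpoint formula $\xi=\eta x.\varphi$ is $\varphi[\xi/x]$. A *trace* is a sequence of formulas in which each step passes to an immediate Boolean or modal subformula, or to an unfolding. By guardedness, an infinite trace contains infinitely many modal formulas.

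Throughout, $\Sigma$ is a finite set of formulas closed under these steps. Every finite set of formulas is contained in such a set. As usual, we fix an even number $\ell\geq 2$ and give each fixpoint formula $\xi\in\Sigma$ a priority $\Omega(\xi)\in\{1,\dots,\ell\}$. Priorities are odd for $\mu$ and even for $\nu$, and the outermost fixpoint formula recurring on an infinite trace has the least recurring priority. An infinite trace is a *$\mu$-trace* if this priority is odd, and a *$\nu$-trace* otherwise. The *priority of a finite trace* is the least priority of a formula unfolded along it, or $\ell$ if there is none.

***Semantics.*** The *evaluation game* on a Kripke model has positions $(w,\varphi)$. Verifier moves at disjunctions and diamonds, Falsifier at conjunctions and boxes, and fixpoint formulas are unfolded. A player who cannot move loses. Verifier wins at a literal or constant iff it is true, and she wins an infinite play iff it spells a $\nu$-trace. A formula $\varphi$ is true at $w$ iff she wins from $(w,\varphi)$.

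Parity games are positionally determined [2]. In particular, Verifier has one positional strategy that wins from all true positions.

***Simple frame conditions.*** A *simple condition* is a sentence
$$\forall s_1\dots s_n\exists u\ \bigvee_{h}\theta_h,\qquad \theta_h=\bigwedge_{(i,a)\in A_h}s_iR_au\ \wedge\bigwedge_{i\in E_h}s_i=u . \tag{1}$$
Two examples are

- *$n$-directedness*: $\forall s_1\dots s_n\exists u\,(s_1Ru\wedge\dots\wedge s_nRu)$, called *directedness* for $n=2$;
- *linearity*: $\forall s_1s_2\exists u\,((s_1Ru\wedge s_2=u)\vee(s_2Ru\wedge s_1=u))$.

A *specification* $\mathcal S$ consists of finitely many simple conditions and a set of labels declared transitive. An *$\mathcal S$-model* is a Kripke model whose frame meets these requirements. For a set $\Theta$ of formulas put
$$\Theta/a=\begin{cases}\{\psi,\Box_a\psi\mid\Box_a\psi\in\Theta\}&\text{if $a$ is declared transitive,}\\ \{\psi\mid\Box_a\psi\in\Theta\}&\text{otherwise.}\end{cases}$$
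If $\Theta$ is true at a world of an $\mathcal S$-model, then $\Theta/a$ is true at all its $a$-successors.

***The $\Diamond$-driven fragment.***

**Definition 1.** The set $\Sigma$ is *$\Diamond$-driven* if every $\mu$-trace in $\Sigma$ contains only finitely many occurrences of box formulas. A formula is $\Diamond$-driven if it belongs to such a set.

All formulas built with the master modalities $\Diamond^*\varphi=\mu x.(\varphi\vee\Diamond x)$ and $\Box^*\varphi=\nu x.(\varphi\wedge\Box x)$ are $\Diamond$-driven. So are the guarded formulas of the continuous $\mu$-calculus [3,16]. The latter include PDL, once iterations that consist only of tests have been removed from starred programs. These languages are closed under negation, so a calculus for unsatisfiability also captures validity. Alternation is allowed too, as in $\nu x.\mu y.((p\wedge\Diamond x)\vee\Diamond y)$. The formula $\mu x.\Box x$ is not $\Diamond$-driven.

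## 3 CH proofs

### 3.1 Proof systems

An *annotated formula* is a pair $\varphi^j$ with $\varphi\in\Sigma$ and $0\le j\le\ell$. Annotation $0$ means that the formula is out of focus. A positive annotation records the priority of a trace leading to the formula.

A *component* is a set $\Gamma$ of annotated formulas, possibly containing one formula with several annotations. We write $\Gamma^\circ$ for its underlying set of formulas and $\Gamma/a$ for $\Gamma^\circ/a$. For $\Theta\subseteq\Sigma$ we put $\Theta^0=\{\varphi^0\mid\varphi\in\Theta\}$.

A *hypersequent* is a nonempty list $\Gamma_1\mid\dots\mid\Gamma_k$ of components, and $k$ is its *length*. It is *satisfiable* if some $\mathcal S$-model has worlds $w_1,\dots,w_k$ with $\Gamma_i^\circ$ true at $w_i$. Proofs establish unsatisfiability. Thus a component corresponds to a sequent with an empty right-hand side.

We write $H[\Gamma]$ for a hypersequent with a distinguished component in any position. It is an *axiom* if $\Gamma^\circ$ contains $\bot$ or a pair $p,\bar p$. The *local rules* are
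$$\frac{H[\Gamma,\varphi^j,\psi^j]}{H[\Gamma]}\ \mathsf R_\wedge\qquad\frac{H[\Gamma,\varphi^j]\quad H[\Gamma,\psi^j]}{H[\Gamma]}\ \mathsf R_\vee\qquad\frac{H[\Gamma,\varphi[\xi/x]^{\min(j,\Omega(\xi))}]}{H[\Gamma]}\ \mathsf R_\eta$$
where $\Gamma$ contains $(\varphi\wedge\psi)^j$, $(\varphi\vee\psi)^j$ or $\xi^j=(\eta x.\varphi)^j$, respectively. Three rules act at the end of the list:
$$\frac{H[\Gamma]\mid\Gamma}{H[\Gamma]}\ \mathsf{EC}\qquad\qquad\frac{H}{H\mid\Gamma}\ \mathsf{EW}\qquad\qquad\frac{H\mid(\Gamma/a)^0,\varphi^\ell}{H\mid\Gamma}\ \mathsf R_\Diamond$$
In $\mathsf R_\Diamond$ the component $\Gamma$ must contain the principal formula $(\Diamond_a\varphi)^j$, and $H$ may be empty.

Each condition $S\in\mathcal S$ of the form (1) gives a *frame rule* $\mathsf R_S$. To apply it, choose components $\Lambda_1,\dots,\Lambda_n$ of the conclusion, with repetitions allowed. There is one premise for each disjunct $\theta_h$. Put
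$$\Theta_h=\bigcup_{(i,a)\in A_h}\Lambda_i/a\ \cup\bigcup_{i\in E_h}\Lambda_i^\circ .$$
If $E_h=\varnothing$, the premise is obtained by appending the component $\Theta_h^0$. Otherwise it is obtained by adding $\Theta_h^0$ to each $\Lambda_i$ with $i\in E_h$.

For instance, the rule for linearity has two premises. One adds the contents of the boxes of $\Lambda_1$ to $\Lambda_2$, and the other does the converse.

**Definition 2.** Let $k$ be the length of the conclusion of a rule application. An application of $\mathsf R_\Diamond$ with principal formula $(\Diamond_a\varphi)^j$ has *weight* $(k,j)$. An application of $\mathsf{EW}$ has weight $(k,0)$. Other applications have no weight. Weights are ordered lexicographically, and $(k,j)$ is *odd* if $j$ is odd.

A finite sequence of applications is *successful* if it has a least weight and this weight is odd. An infinite sequence is successful if the same holds for the weights that occur infinitely often.

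**Definition 3.** A *$\mathsf{CH}_{\mathcal S}$ proof* is a finite tree built from these rules in which each leaf is an axiom or a *bud*. A bud is linked to a proper ancestor with the same hypersequent, its *companion*. The path from each companion to its bud must be successful.

*Example 1.* Let $\xi=\Diamond^*p$ and $\zeta=\Box^*\bar p$, with $\Omega(\xi)=1$ and $\Omega(\zeta)=\ell=2$. Apply the local rules to the single component $\xi^2,\zeta^0$. One premise is an axiom, and the other contains $(\Diamond\xi)^1$ and $(\Box\zeta)^0$. If the label is not declared transitive, $\mathsf R_\Diamond$ leads back to $\xi^2,\zeta^0$ with weight $(1,1)$. This completes a proof.

The calculus has no cut rule, and its rules never leave $\Sigma$.

**Theorem 1 (Soundness and Completeness).** *Let $\mathcal S$ be a specification and $H$ a hypersequent of length $k$ over $\Sigma$.*

1. *If $H$ has a $\mathsf{CH}_{\mathcal S}$ proof, then $H$ is unsatisfiable.*
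2. *If $\Sigma$ is $\Diamond$-driven and $H$ is unsatisfiable, then $H$ has a $\mathsf{CH}_{\mathcal S}$ proof in which all hypersequents have length at most $k+2^{|\Sigma|}$.*

### 3.2 Soundness

*Proof of Theorem 1(1).* Suppose that the root of a proof is satisfied in an $\mathcal S$-model. Let $f$ be a positional strategy for Verifier that wins from all true positions. We walk through the proof, jumping from buds to companions, and keep for each component a world at which it is true.

- At a local rule we keep the worlds. At $\mathsf R_\vee$ we take the premise chosen by $f$.
- At $\mathsf{EC}$ we copy a world, and at $\mathsf{EW}$ we discard one.
- At $\mathsf R_\Diamond$ the last component moves to the successor chosen by $f$.
- At $\mathsf R_S$ we apply $S$ to the worlds of $\Lambda_1,\dots,\Lambda_n$. This gives a disjunct $\theta_h$ and a witness $u$ at which $\Theta_h$ is true. We take the premise for $\theta_h$. An appended component receives the world $u$. If $E_h\neq\varnothing$, then $u$ is already the world of every $\Lambda_i$ with $i\in E_h$.

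We never meet an axiom, so the walk is infinite. A walk can enter a subtree only through its root and leave it only through a bud. Therefore the nodes visited infinitely often form a union of companion-to-bud paths. Each of these paths is successful, so the least weight $(i,j)$ occurring infinitely often exists and is odd.

Consider a final part of the walk that has no smaller weight and starts with $\mathsf R_\Diamond$ at length $i$. Since $(i,0)<(i,j)$, the $i$-th component is never deleted. Its world changes only when $\mathsf R_\Diamond$ is applied at length $i$, and the principal formula then has annotation at least $j\geq1$.

Take one such application, with principal formula $\Diamond_a\varphi$ and new world $w$. Immediately afterwards, $\varphi^\ell$ is the only formula of the $i$-th component with a positive annotation. Frame rules add only formulas with annotation $0$, and local rules preserve annotation $0$. By induction, the following holds until the next such application. Whenever $\psi^{j'}$ with $j'\geq1$ belongs to the component, there is a partial play from $(w,\varphi)$ to $(w,\psi)$ that follows $f$ and has priority $j'$.

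We apply this to the successive principal formulas and concatenate. The result is an infinite play from a true position that follows $f$. Its least recurring priority is the odd number $j$, which contradicts the choice of $f$. ∎

### 3.3 Completeness

Assume from now on that $\Sigma$ is $\Diamond$-driven.

***Models built from components.*** For a nonempty set $W$ of subsets of $\Sigma$, let $\mathbb M_W$ be the model with worlds $W$ in which
$$\Theta\,R_a\,\Theta'\iff\Theta/a\subseteq\Theta',\qquad p\text{ is true at }\Theta\iff p\in\Theta .$$
If $a$ is declared transitive, then $R_a$ is transitive.

A set $\Theta$ is *saturated* if it contains neither $\bot$ nor a pair $p,\bar p$, and it contains both conjuncts of each of its conjunctions, a disjunct of each of its disjunctions, and the unfolding of each of its fixpoint formulas.

A *decomposition* of $\varphi$ is a tree of formulas with root $\varphi$. A conjunction has both conjuncts as children, a disjunction has one of its disjuncts, and a fixpoint formula has its unfolding. All other formulas are leaves. By guardedness, $\varphi$ has finitely many decompositions and each is finite. A saturated set contains a decomposition of each of its members.

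The *diamond game* $\mathcal G_W$ has positions $(\Theta,\Diamond_a\varphi)$ with $\Diamond_a\varphi\in\Theta\in W$. A round consists of two moves.

1. Verifier chooses an $R_a$-successor $\Theta'$ of $\Theta$ and a decomposition of $\varphi$ contained in $\Theta'$.
2. Falsifier chooses a branch of the decomposition that ends in a diamond formula $\Diamond_b\psi$. The next position is $(\Theta',\Diamond_b\psi)$.

A player who cannot move loses. An infinite play spells a trace, and Verifier wins iff it is a $\nu$-trace. This is a finite parity game.

**Lemma 1.** *If all members of $W$ are saturated and Verifier wins $\mathcal G_W$ from every position, then each $\Theta\in W$ is true at the world $\Theta$ of $\mathbb M_W$.*

*Proof.* We give a strategy for the evaluation game that stays within the positions $(\Theta,\varphi)$ with $\varphi\in\Theta$. At the start, and after each move at a box, Verifier picks a decomposition of the current formula in the current world and follows it. On reaching a diamond she starts a play of $\mathcal G_W$. She uses her winning strategy there to choose successors and decompositions, for as long as the leaves reached are diamonds. Moves at boxes preserve the invariant by the definition of $R_a$.

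By saturation, every literal or constant reached is true. An infinite play with infinitely many box moves spells a $\nu$-trace because $\Sigma$ is $\Diamond$-driven. Any other infinite play ends with a play of $\mathcal G_W$ that Verifier wins. ∎

***The proof search game.*** At a hypersequent, Prover chooses a rule application with that conclusion, and Refuter chooses a premise. Prover wins on reaching an axiom, and he wins an infinite play iff it is successful. Finite prefixes do not affect the winner of an infinite play.

Let $H$ have length $k$. Put
$$W(H)=\{\Gamma^\circ\mid\Gamma\text{ is a component of }H\},\qquad d(H)=2^{|\Sigma|}-|W(H)| .$$
A move is *$k$-safe* unless it applies $\mathsf R_\Diamond$ or $\mathsf{EW}$ to a hypersequent of length at most $k$. During $k$-safe play from $H$, the first $k$ components stay in place and can only gain annotated formulas. We say that $H$ *has grown* once the underlying set of one of them has strictly increased.

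The next lemma is the main step.

**Lemma 2.** *Let $H$ be unsatisfiable and of length $k$. Prover has a strategy from $H$ that uses only $k$-safe moves and hypersequents of length at most $k+d(H)+1$, such that every play is won by him or arrives at a hypersequent of length $k$ in which $H$ has grown.*

*Proof.* We say that Prover *succeeds* if one of these two outcomes occurs. We argue by induction on $d=d(H)$ and write $W=W(H)$. The induction hypothesis is used only in the following claim.

*Claim.* Suppose that the play has reached $G\mid\Delta$, of length $k+1$, and that $H$ has not grown. Within the bounds of the lemma, Prover can ensure that he succeeds, or that the play arrives by $(k+1)$-safe moves at some $G'\mid\Delta'$ of length $k+1$ such that $H$ has not grown, $\Delta\subseteq\Delta'$ and $(\Delta')^\circ\in W$.

If $\Delta^\circ\in W$ there is nothing to do. Otherwise $d(G\mid\Delta)=d-1$, and $G\mid\Delta$ is unsatisfiable because $G$ is. Prover follows the strategy given by the induction hypothesis, which uses length at most $(k+1)+(d-1)+1=k+d+1$. Unless he wins, the play returns to length $k+1$ and some component has grown. If one of the first $k$ has grown, he applies $\mathsf{EW}$ and succeeds. Otherwise the last component has grown, and he repeats the procedure. The last component can grow at most $|\Sigma|$ times, so the claim follows.

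We now distinguish three cases.

*Case 1: some member of $W$ is not saturated.* Then $H$ is an axiom, or there is an application of a local rule in all of whose premises $H$ has grown.

*Case 2: $\mathbb M_W$ violates a simple condition $S\in\mathcal S$.* Choose components $\Lambda_1,\dots,\Lambda_n$ such that $S$ has no witness for $\Lambda_1^\circ,\dots,\Lambda_n^\circ$. Prover applies $\mathsf R_S$ to them. Let Refuter choose the premise for $\theta_h$.

Suppose that $E_h\neq\varnothing$. If $H$ has not grown, then $\Theta_h=\Lambda_i^\circ$ for all $i\in E_h$. In that case $\Theta_h$ belongs to $W$ and witnesses $\theta_h$, which is impossible. So Prover has succeeded.

Suppose that $E_h=\varnothing$. The premise is $H\mid\Theta_h^0$, and Prover uses the claim. Its second outcome would give a member of $W$ containing $\Theta_h$, and this member would witness $\theta_h$. So again he succeeds.

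*Case 3: all members of $W$ are saturated and $\mathbb M_W$ is an $\mathcal S$-model.* Since $H$ is unsatisfiable, Lemma 1 and determinacy give Falsifier a winning strategy in $\mathcal G_W$ from some position. Prover uses $\mathsf{EC}$ to append a copy of a component that corresponds to this position. He then simulates a play of $\mathcal G_W$ in which Falsifier follows that strategy.

At the start of each round, the hypersequent is $G\mid\Delta$ of length $k+1$, and $H$ has not grown. The position in $\mathcal G_W$ is $(\Delta^\circ,\Diamond_a\varphi)$, and an annotated formula $(\Diamond_a\varphi)^j\in\Delta$ has been selected. Prover proceeds as follows.

1. He applies $\mathsf R_\Diamond$ to the selected formula. The last component becomes $(\Delta/a)^0,\varphi^\ell$.
2. He applies local rules to $\varphi^\ell$ and its descendants, down to literals, constants and modal formulas. Refuter's choices determine a decomposition $D$ of $\varphi$. All formulas of $D$ now occur in the last component, and each leaf occurs annotated with the priority of its branch.
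3. He uses the claim. Unless he succeeds, the last component becomes some $\Delta'$ with $(\Delta')^\circ\in W$. This set contains $\Delta/a$ and $D$, so $(\Delta')^\circ$ and $D$ form a legal move for Verifier.
4. Falsifier's strategy answers with a branch of $D$ that ends in some $\Diamond_b\psi$ and has priority $j'$. Prover selects $(\Diamond_b\psi)^{j'}$, which is still present in $\Delta'$.

Suppose that infinitely many rounds are completed. The simulated play is won by Falsifier, so the least $j'$ that occurs infinitely often is odd. The moves in step 1 have the weights $(k+1,j')$. All other weights arise in step 3 and have first coordinate at least $k+2$. Hence the play is successful, and Prover wins. ∎

*Proof of Theorem 1(2).* Prover applies Lemma 2 repeatedly. Growth preserves unsatisfiability and can occur at most $k|\Sigma|$ times, so he wins. Since $d(H)<2^{|\Sigma|}$, he only uses hypersequents of length at most $k+2^{|\Sigma|}$.

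Restricted to these hypersequents, the proof search game is a finite parity game. Indeed, give weight $(i,j)$ the priority $i(\ell+2)+j$, give all other moves a larger even priority, and let Prover be the player who wants the least recurring priority to be odd. So he has a positional winning strategy.

Unfold this strategy into a tree, and cut each branch at the first repetition of a hypersequent. The resulting tree is finite. Make each repetition a bud, with the earlier occurrence as its companion. Following a companion-to-bud path forever is consistent with the strategy, so each such path is successful. ∎

**Corollary 1.** *On every class of frames defined by a specification, modal logic with the master modality, PDL and the guarded continuous $\mu$-calculus have sound and complete cut-free cyclic hypersequent calculi.*

*Remark 1.* Correctness of a proof is a condition on single paths, so for fixed $\mathcal S$ it can be checked in polynomial time. The stack discipline is what makes this possible: the position of a component is its rank, and no separate record of ranks is needed.

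## 4 Undecidability on directed frames

The restriction to $\Diamond$-driven formulas was used only in Lemma 1. We now show that dropping it makes completeness impossible for any effective system. In this section there is a single label, and $n\geq2$ is fixed.

**Theorem 2.** *Let $\mathcal K$ be a class of $n$-directed frames that contains all finite reflexive $n$-directed frames. Satisfiability of guarded alternation-free formulas on $\mathcal K$ is $\Sigma^0_1$-hard. In particular, neither the unsatisfiable nor the valid formulas of this fragment are recursively enumerable.*

Two least fixpoints will assign a pair of ordinals to certain worlds. The minimal pairs form a finite antichain, which serves as a coordinate axis. Directedness lets us combine two coordinates into a grid point, and then compare two grid points.

### 4.1 Fillings

An *instance* is a finite set $C$ with a reflexive symmetric relation $\sim$ and four subsets $P_1^-,P_1^+,P_2^-,P_2^+$. Two points of $\{0,\dots,N\}^2$ are *neighbours* if they differ by at most $1$ in each coordinate. A *filling* is a map $g:\{0,\dots,N\}^2\to C$, for some $N\geq0$, such that

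- $g(\mathbf p)\sim g(\mathbf p')$ whenever $\mathbf p$ and $\mathbf p'$ are neighbours;
- for $z\in\{1,2\}$, we have $g(\mathbf p)\in P_z^-$ if $\mathbf p_z=0$, and $g(\mathbf p)\in P_z^+$ if $\mathbf p_z=N$.

A filling is a discrete contraction of a loop. The appendix uses this to derive the next lemma from the Novikov–Boone theorem.

**Lemma 3.** *The existence of a filling for a given instance is $\Sigma^0_1$-hard.*

### 4.2 The reduction

Fix an instance. Let $i$ range over $\{1,\dots,n\}$, $c$ over $C$, $z$ and $\sigma$ over $\{1,2\}$, and $\varepsilon$ over $\{-,+\}$. We use the letters
$$m,\quad q_i,\ q_i',\quad t_c,\quad v_{i,c},\ v'_{i,c},\quad b_z^\varepsilon,\quad e_{z,\sigma},$$
and abbreviate $t=\bigvee_ct_c$ and $v_i=\bigvee_cv_{i,c}$. Worlds satisfying $m$ are called *markers*. Let $\chi$ be the conjunction of the following formulas:
$$\begin{aligned}
&\text{(a)}&&m\to\Diamond q_i\quad\text{and}\quad q_i\to\Box q_i',\\
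&\text{(b)}&&q_1'\wedge\dots\wedge q_n'\to t,\\
&\text{(c)}&&t_c\to\Diamond v_{i,c}\quad\text{and}\quad v_{i,c}\to\Box v'_{i,c},\\
&\text{(d)}&&t_c\to\Diamond(b_z^\varepsilon\wedge\Diamond m)&&\text{if }c\notin P_z^\varepsilon,\\
&\text{(e)}&&v'_{1,c_1}\wedge\dots\wedge v'_{n,c_n}\to\Diamond m\wedge\textstyle\bigvee_{z,\sigma}e_{z,\sigma}&&\text{if }c_1\not\sim c_2 .
\end{aligned}$$

For Boolean $\pi$ write $[\pi]\varphi$ for $\Box(\neg\pi\vee\varphi)$, and put
$$\begin{aligned}
F_-&=\mu x.\bigwedge_z[q_z][t]\Big([b_z^-][m]x\wedge\bigwedge_\sigma[v_\sigma][e_{z,\sigma}][m]x\Big),\\
F_+&=\mu x.\bigwedge_z[q_z][t]\Big([b_z^+][m]x\wedge\bigwedge_\sigma[v_{3-\sigma}][e_{z,\sigma}][m]x\Big).
\end{aligned}$$
Write $w\succ_-w'$ if there is a path from $w$ to $w'$ whose worlds after $w$ satisfy, in order,
$$q_z,\ t,\ b_z^-,\ m\qquad\text{or}\qquad q_z,\ t,\ v_\sigma,\ e_{z,\sigma},\ m$$
for some $z,\sigma$. Define $\succ_+$ in the same way, with $b_z^+$ and $v_{3-\sigma}$ in place of $b_z^-$ and $v_\sigma$. Then $F_\varepsilon$ is true at $w$ iff no infinite $\succ_\varepsilon$-chain starts at $w$. Finally, let
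$$\Phi=m\wedge\Box^*\big(\chi\wedge(m\to F_-\wedge F_+)\big).$$
This formula is guarded and alternation-free.

**Lemma 4.** *If $\Phi$ is satisfiable on an $n$-directed frame, then there is a filling.*

*Proof.* Consider only the worlds reachable from a world satisfying $\Phi$. Any $n$ of them have a common successor, which is again reachable. There is a marker, and both $\succ_-$ and $\succ_+$ are well-founded on markers. Let $\alpha$ and $\beta$ be their ordinal rank functions.

Order the pairs $(\alpha(w),\beta(w))$ coordinatewise. Every pair lies above a minimal one. Among the minimal pairs, $\beta$ strictly decreases as $\alpha$ increases, so there are finitely many. Choose markers $w_0,\dots,w_N$ realizing them, with
$$\alpha(w_0)<\dots<\alpha(w_N),\qquad\beta(w_0)>\dots>\beta(w_N).$$
Every marker $w$ satisfies $\alpha(w)\geq\alpha(w_0)$ and $\beta(w)\geq\beta(w_N)$. Moreover,
$$\alpha(w)<\alpha(w_j)\ \text{ and }\ \beta(w)<\beta(w_{j'})\quad\text{imply}\quad j\geq j'+2, \tag{2}$$
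because a minimal pair below that of $w$ has its index strictly between $j'$ and $j$.

Let $\mathbf p\in\{0,\dots,N\}^2$. By (a), we can choose a $q_z$-successor of $w_{\mathbf p_z}$ for $z=1,2$, and a $q_i$-successor of $w_0$ for each $i\geq3$. Let $T_{\mathbf p}$ be a common successor of these $n$ worlds. By (a) and (b) it satisfies some $t_c$. Define $g(\mathbf p)$ to be such a $c$.

Suppose that $\mathbf p_z=0$ and $g(\mathbf p)\notin P_z^-$. Then (d) gives a marker $w$ with $w_0\succ_-w$, contradicting $\alpha(w)\geq\alpha(w_0)$. The case $\mathbf p_z=N$ is symmetric, using $\beta$.

Suppose that $g(\mathbf p^1)\not\sim g(\mathbf p^2)$, and put $\mathbf p^i=\mathbf p^1$ for $i\geq3$. By (c), each $T_{\mathbf p^i}$ has a successor satisfying $v_{i,g(\mathbf p^i)}$. By (c) and (e), a common successor of these $n$ worlds satisfies some $e_{z,\sigma}$ and sees a marker $w$. For $j=\mathbf p^\sigma_z$ and $j'=\mathbf p^{3-\sigma}_z$ we obtain $w_j\succ_-w$ and $w_{j'}\succ_+w$. By (2), $\mathbf p^1$ and $\mathbf p^2$ are not neighbours. Thus $g$ is a filling. ∎

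**Lemma 5.** *If there is a filling, then $\Phi$ is satisfiable on a finite reflexive $n$-directed frame.*

*Proof.* Let $g$ be a filling of $\{0,\dots,N\}^2$. Call a pair of points $(\mathbf p^1,\mathbf p^2)$ *conflicting* if $g(\mathbf p^1)\not\sim g(\mathbf p^2)$. Such points are not neighbours, so for each conflicting pair we can fix $z,\sigma$ with $\mathbf p^\sigma_z\geq\mathbf p^{3-\sigma}_z+2$.

The table lists the worlds, the letters true at them, and some of their successors. Here $0\le j\le N$ and $1\le i,i'\le n$.

| World | True letters | Successors |
|---|---|---|
| $w_j$ | $m$ | all $Q_{i,j}$ |
| $Q_{i,j}$ | $q_i,\ q_i'$ | $T_{\mathbf p}$, if $i\geq3$ or $\mathbf p_i=j$ |
| $T_{\mathbf p}$ | $t_{g(\mathbf p)}$ and all $q'_i$ | all $V_{i,\mathbf p}$ and all $B^\varepsilon_{z,\mathbf p}$ |
| $B^-_{z,\mathbf p}$, for $g(\mathbf p)\notin P_z^-$ | $b_z^-$ | $w_{\mathbf p_z-1}$ |
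| $B^+_{z,\mathbf p}$, for $g(\mathbf p)\notin P_z^+$ | $b_z^+$ | $w_{\mathbf p_z+1}$ |
| $V_{i,\mathbf p}$ | $v_{i,g(\mathbf p)},\ v'_{i,g(\mathbf p)}$ | $J_{\mathbf p^1,\mathbf p^2}$, if $i\geq3$ or $\mathbf p^i=\mathbf p$ |
| $J_{\mathbf p^1,\mathbf p^2}$ | $v'_{1,g(\mathbf p^1)}$, $v'_{2,g(\mathbf p^2)}$, all $v'_{i,c}$ with $i\geq3$; if conflicting, the chosen $e_{z,\sigma}$ | $w_{\mathbf p^\sigma_z-1}$, if conflicting |
| $Z_{i,i'}$ | all $q'_h$ with $h\neq i$, all $v'_{h,c}$ with $h\neq i'$ | |

The markers $w_{\mathbf p_z\pm1}$ in the table exist by the boundary conditions on $g$. In addition, every world sees itself, and $Z_{i,i'}$ is seen by every world that is not of the form $Q_{i,j}$ or $V_{i',\mathbf p}$.

*The frame is $n$-directed.* Take $n$ worlds. If they are $Q_{1,j_1},\dots,Q_{n,j_n}$ in some order, they all see $T_{(j_1,j_2)}$. If they are $V_{1,\mathbf p^1},\dots,V_{n,\mathbf p^n}$ in some order, they all see $J_{\mathbf p^1,\mathbf p^2}$. Otherwise there are $i,i'$ such that none of them has the form $Q_{i,j}$ or $V_{i',\mathbf p}$, and they all see $Z_{i,i'}$.

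*The formula $\chi$ holds everywhere.* Clauses (a), (c) and (d) can be read off the list of edges. Since $n\geq2$, the antecedent of (b) holds only at the worlds $T_{\mathbf p}$. An antecedent of (e) holds only at worlds $J_{\mathbf p^1,\mathbf p^2}$ with a conflicting pair. In both cases the consequent holds.

*Both relations are well-founded.* A path witnessing $w_j\succ_\varepsilon w_{j'}$ begins with $w_j,Q_{z,j},T_{\mathbf p}$, where $\mathbf p_z=j$.

- For $\varepsilon=-$ it continues through $B^-_{z,\mathbf p}$, or through $V_{\sigma,\mathbf p}$ and some $J_{\mathbf p^1,\mathbf p^2}$ with $\mathbf p^\sigma=\mathbf p$. In both cases $j'=j-1$.
- For $\varepsilon=+$ it continues through $B^+_{z,\mathbf p}$, giving $j'=j+1$, or through $V_{3-\sigma,\mathbf p}$ and some $J_{\mathbf p^1,\mathbf p^2}$ with $\mathbf p^{3-\sigma}=\mathbf p$, giving $j'=\mathbf p^\sigma_z-1\geq j+1$.

There are finitely many markers, so neither relation has an infinite chain. Hence $\Phi$ is true at $w_0$. ∎

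*Proof of Theorem 2.* By Lemmas 4 and 5, the computable formula $\Phi$ is satisfiable on $\mathcal K$ iff the instance has a filling. Now apply Lemma 3. The claim about validity follows because the fragment is closed under negation. ∎

### 4.3 Consequences

The lower bound is tight, because Kozen's finite model argument [9] respects simple conditions.

**Proposition 1.** *On any class defined by finitely many simple conditions, the full $\mu$-calculus has the finite model property. Hence its satisfiability problem is in $\Sigma^0_1$.*

So directed frames have the finite model property for the whole $\mu$-calculus and a cut-free cyclic calculus for PDL, yet their alternation-free validities are not recursively enumerable. Among conditions with a single disjunct, directedness is the only obstacle.

**Corollary 2.** *Let $\mathcal K$ be defined by finitely many disjunction-free simple conditions on one relation. If $\mathcal K$ is the class of $n$-directed frames, or of reflexive $n$-directed frames, for some $n\geq2$, then $\mu$-calculus satisfiability on $\mathcal K$ is $\Sigma^0_1$-complete. In all other cases it is decidable.*

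## 5 Conclusions and Future Work

Lahav's method yields cut-free cyclic calculi for the master modality on all simple frame classes, provided that components are ranked and each has its own focus. The same calculi handle every $\Diamond$-driven formula. Two least fixpoints that recur through boxes already rule out any effective calculus on directed frames.

Three questions remain. First, Corollary 2 does not cover conditions with disjunctions, and we do not know whether the $\mu$-calculus is decidable on frames that are linear but not necessarily transitive. Second, the formulas $F_-$ and $F_+$ select their paths by patterns of several steps, which CTL cannot do directly. Decidability of CTL on directed frames is therefore left open. Third, our proofs may use exponentially long hypersequents, and we do not know whether this is necessary.

## References

1. Dekker, M., Kloibhofer, J., Marti, J., Venema, Y.: Proof systems for the modal μ-calculus obtained by determinizing automata. In: TABLEAUX (2023)
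2. Emerson, E.A., Jutla, C.S.: Tree automata, mu-calculus and determinacy. In: FOCS (1991)
3. Fontaine, G.: Continuous fragment of the mu-calculus. In: CSL (2008)
4. Gafni, E., Koutsoupias, E.: Three-processor tasks are undecidable. SIAM Journal on Computing 28 (1999)
5. Grädel, E., Otto, M., Rosen, E.: Undecidability results on two-variable logics. Archive for Mathematical Logic 38 (1999)
6. Herlihy, M., Rajsbaum, S.: The decidability of distributed decision tasks. In: STOC (1997)
7. Jungteerapanich, N.: Tableau systems for the modal μ-calculus. Ph.D. thesis, University of Edinburgh (2010)
8. Kikot, S., Shapirovsky, I., Zolin, E.: Modal logics with transitive closure: completeness, decidability, filtration. In: Advances in Modal Logic (2020)
9. Kozen, D.: A finite model theorem for the propositional μ-calculus. Studia Logica 47 (1988)
10. Lahav, O.: From frame properties to hypersequent rules in modal logics. In: LICS (2013)
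11. Marti, J., Venema, Y.: A focus system for the alternation-free μ-calculus. In: TABLEAUX (2021)
12. Niwiński, D., Walukiewicz, I.: Games for the μ-calculus. Theoretical Computer Science 163 (1996)
13. Piterman, N.: From nondeterministic Büchi and Streett automata to deterministic parity automata. Logical Methods in Computer Science 3 (2007)
14. Rooduijn, J.: Cyclic hypersequent calculi for some modal logics with the master modality. In: TABLEAUX, pp. 354–370 (2021)
15. Rooduijn, J.: Fragments and frame classes: towards a uniform proof theory for modal fixed point logics. Ph.D. thesis, University of Amsterdam, ILLC DS-2024-01 (2024)
16. Rooduijn, J., Venema, Y.: Filtration and canonical completeness for continuous modal μ-calculi. In: GandALF (2021). arXiv:2109.08321
17. Rotman, J.J.: An Introduction to the Theory of Groups, 4th edn. Springer (1995)
18. Safra, S.: On the complexity of ω-automata. In: FOCS (1988)
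19. Stirling, C.: A tableau proof system with names for modal mu-calculus. In: HOWARD-60 (2014)
20. Streett, R.S., Emerson, E.A.: An automata theoretic decision procedure for the propositional mu-calculus. Information and Computation 81 (1989)

## A Appendix

### A.1 Fillings

*Proof of Lemma 3.* We use the Novikov–Boone theorem in the following form: there is a finitely presented group to whose word problem the halting problem many-one reduces [17, Chapter 12].

Given a word, attach to the presentation complex the mapping cylinder of a loop representing the word, and triangulate. This effectively produces a finite simplicial complex $X$ with a subcomplex $L$, the free end of the cylinder. The subcomplex $L$ is a circle, and it is null-homotopic in $X$ iff the word is trivial.

After a barycentric subdivision, any set of pairwise adjacent vertices of $X$ spans a simplex, and $L$ is an induced cycle with at least six vertices. Cut $L$ at four distinct vertices into four arcs. Let $P_1^-,P_2^-,P_1^+,P_2^+$ be their vertex sets, in cyclic order. Each arc is an induced path, consecutive arcs share exactly one vertex, and opposite arcs are disjoint. Let $C$ be the vertex set of $X$, and let $\sim$ mean equal or adjacent. We show that a filling exists iff $L$ is null-homotopic.

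Let $g$ be a filling. Then $N\geq1$, since opposite arcs are disjoint. Triangulate the square $[0,N]^2$ by adding a diagonal to each unit cell. The corners of each triangle are neighbours, so $g$ extends to a simplicial map into $X$. This map sends each side of the square into its arc, and each corner to the corresponding cut vertex. The arcs are contractible, so the boundary of the square is mapped to a loop homotopic to $L$. Hence $L$ is null-homotopic.

Conversely, suppose that $L$ is null-homotopic. Then there is a continuous map $\gamma:[0,1]^2\to X$ that sends the four sides onto the corresponding arcs. The open stars of the vertices cover $X$. By the Lebesgue number lemma, for large $N$ we can choose for each grid point $\mathbf p$ a vertex $g(\mathbf p)$ whose open star contains the image of
$$\{y\in[0,1]^2\mid\|y-\mathbf p/N\|_\infty\le1/N\}.$$
If $\mathbf p$ and $\mathbf p'$ are neighbours, then $\gamma(\mathbf p/N)$ lies in the open stars of both $g(\mathbf p)$ and $g(\mathbf p')$. So $g(\mathbf p)\sim g(\mathbf p')$. If $\mathbf p$ lies on a side, then the open star of $g(\mathbf p)$ meets the corresponding arc, so $g(\mathbf p)$ is a vertex of that arc. Thus $g$ is a filling. ∎

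### A.2 Finite models and the classification

*Proof of Proposition 1.* We use the characterization of truth by signatures [2,20]. Give the formulas of $\Sigma$ that are not fixpoint formulas the priority $\ell$. A *signature assignment* is a partial map from positions of the evaluation game to $\ell$-tuples of ordinals, satisfying two conditions.

- Its domain contains no false literal or constant.
- At any other position of its domain, say of priority $j$, some move (if Verifier is to move) or every move (otherwise) stays in the domain and does not lexicographically increase the first $j$ coordinates. It strictly decreases them if $j$ is odd.

Every position in the domain of a signature assignment is true. Conversely, every model has a signature assignment defined on all true positions.

Take a model in the class, a world $w_0$ satisfying a given formula of $\Sigma$, and such an assignment $\mathrm{sig}$. Order tuples lexicographically, and regard undefined values as a new largest element. Write $w\preceq w'$ if the two worlds agree on the letters occurring in $\Sigma$ and $\mathrm{sig}(w,\varphi)\le\mathrm{sig}(w',\varphi)$ for all $\varphi\in\Sigma$.

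A finite product of well-orders is a well-quasi-order. Hence there are a finite set $U\ni w_0$ of worlds and a map $\rho$ from all worlds onto $U$ such that $\rho(w)\preceq w$ for every $w$, and $\rho$ is the identity on $U$. Define a model on $U$ by restricting the valuation and putting an $a$-edge from $w$ to $\rho(w')$ whenever $w\in U$ and $wR_aw'$.

Applying $\rho$ to the target of an edge does not increase any signature. So $\mathrm{sig}$ restricts to a signature assignment on the new model, and the given formula remains true at $w_0$. Finally, if $u$ witnesses a disjunct of a simple condition for $s_1,\dots,s_n\in U$ in the old model, then $\rho(u)$ witnesses that disjunct in the new one.

Satisfiability can therefore be semidecided by enumerating finite models. ∎

*Proof of Corollary 2.* Consider a condition (1) with a single disjunct, given by sets of indices $A$ and $E$.

- If $E=\varnothing$, the condition is trivial, seriality, or $|A|$-directedness, according as $|A|$ is $0$, $1$ or larger.
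- If $|E|=1$, it is trivial or reflexivity when $A\subseteq E$. Otherwise it says that the relation is universal.
- If $|E|\geq2$, it implies that there is only one world.

Reflexivity implies seriality, and $n$-directedness implies seriality and $n'$-directedness for all $n'\le n$. A universal relation satisfies all of these conditions. So $\mathcal K$ is one of the classes named in the statement, a class of one-world frames, or the class of all, serial, reflexive or universal frames.

The classes named in the statement are covered by Theorem 2 and Proposition 1. On all frames, satisfiability is decidable [20]. The serial case reduces to this by adding the conjunct $\Box^*\Diamond\top$. The reflexive case reduces to it by replacing $\Diamond\psi$ with $\psi\vee\Diamond\psi$ and $\Box\psi$ with $\psi\wedge\Box\psi$. On a universal frame, worlds that agree on the relevant letters are bisimilar, so it suffices to inspect models of exponential size. The one-world case is immediate. ∎
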